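\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}

\newcommand{\re}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^{2}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}_j^+(\lambda)}

\begin{document}

\begin{center}
{\Large \bf Quantum Hall Effect Hamiltonians with Monotone Edge Potential:
a Short Proof of the Gaussian Eigenvalue Bounds}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} {\small Let $H_0$ be the sum of the Landau Hamiltonian and a
bounded non-decreasing edge potential $W(x)$, and let $V \geq 0$ be a compactly
supported potential which reaches into the half-plane where $W$ is maximal.
Bruneau, Miranda and Raikov showed that the number of eigenvalues of $H_0+V$ in a
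spectral gap, at distance greater than $\lambda$ from its lower edge, lies
asymptotically between two explicit multiples of $|\ln \lambda|^{1/2}$. We give a
short proof of this theorem which uses no information on the band functions of
$H_0$ and treats all gaps at once. A resolvent inequality reduces the problem to
one explicit integral operator. The lower bound then follows from a Fourier
series, and the upper bound from the Taylor series of the exponential. We obtain
the original constants, except in one degenerate geometric situation, where we
show that the original upper bound can fail and we correct it. The criterion for
the finiteness of the number of eigenvalues is recovered on the way.}

\section{Introduction}
\label{s1}

The unperturbed operator in this article is
$$
H_0 := H_L + W(x), \qquad
H_L := -\frac{\partial^2}{\partial x^2}
+ \left(-i\frac{\partial}{\partial y} - bx\right)^2,
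$$
self-adjoint in $L^2(\rd)$. The magnetic field $b>0$ is constant, and $W$ is a
bounded non-decreasing function whose limits $W_\pm$ at $\pm\infty$ satisfy
\begin{equation} \label{gap}
0 < W_+ - W_- < 2b.
\end{equation}
These are the standing assumptions of \cite{bmr}, and we keep them throughout. Put
$$
x^+ := \inf\{x \in \re \, | \, W(x) = W_+\} \in (-\infty,\infty].
$$
The spectrum of $H_L$ consists of the Landau levels $b(2j-1)$, $j \in \N$. Hence,
with $\cE_j^\pm := b(2j-1) + W_\pm$, the intervals $(\cE_j^+, \cE_{j+1}^-)$ are
free of the spectrum of $H_0$.

Let $V \geq 0$ be a bounded measurable function on $\rd$ which tends to zero at
infinity. The diamagnetic inequality makes $V^{1/2}H_L^{-1}$ compact (see
\cite{ahs}), so that $H_+ := H_0 + V$ has only discrete spectrum in these
intervals. Writing ${\mathbb P}_{\mathcal O}(T)$ for the spectral projections of a
self-adjoint operator $T$, set
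$$
\cN := {\rm rank}\,{\mathbb P}_{(\cE_j^+ + \lambda,\, \cE_{j+1}^-)}(H_+),
\qquad 0 < \lambda < \cE_{j+1}^- - \cE_j^+ .
$$
The main theorem of Bruneau, Miranda and Raikov \cite[Theorem 6.1]{bmr} concerns
compactly supported $V$ which are bounded away from zero on some open subset of
$\{x > x^+\}$. It asserts that
\begin{equation} \label{main}
{\mathcal C}_- \leq \liminf_{\lambda \downarrow 0} \frac{\cN}{|\ln\lambda|^{1/2}}
\leq \limsup_{\lambda \downarrow 0} \frac{\cN}{|\ln\lambda|^{1/2}}
\leq {\mathcal C}_+, \qquad j \in \N,
\end{equation}
with explicit geometric constants ${\mathcal C}_\pm > 0$. Our aim is a simple
proof of \eqref{main}.

For $W=0$ the corresponding counting function grows like
$|\ln\lambda|/\ln|\ln\lambda|$ (see \cite{rw, mroz}). After \cite{bmr}, bounds of
the form \eqref{main} were found for periodic edge potentials \cite{mr}, for
half-plane Hamiltonians \cite{bmr2}, and for Iwatsuka Hamiltonians \cite{m}. All
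these works go through the band functions of the unperturbed operator. The proof
in \cite{bmr}, which is the only one known to us for the present model, has four
stages. First, it finds the asymptotics of the band functions and of their
eigenprojections. Second, it removes the Hermite polynomials by a compactness
argument in Bergman spaces. Third, it passes through a chain of model operators.
Finally, it applies the Kac--Murdock--Szeg\H{o} theorem for the lower bound, and
orthogonal polynomials and Stirling's formula for the upper one.

We start from the observation that ${\mathcal C}_\pm$ do not change when $V$ is
multiplied by a constant. It is therefore enough to know the singular part of the
resolvent of $H_0$ {\em up to constant factors}, and this can be read off from the
Cauchy--Schwarz inequality. This disposes of the first stage. We then estimate the
resulting integral operator directly, so that the second and third stages do not
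arise, and the fourth is replaced by two elementary computations.

Several ingredients are borrowed. From \cite{bmr} we take the Birman--Schwinger
step, the function $\Phi$ below, the Hilbert--Schmidt argument of Section
\ref{s4}, and the use of an inscribed rectangle and of a power series in a
circumscribed disk. Bounding a perturbation by block-diagonal ones is a standard
device for decaying perturbations of $H_L$ (see \cite{rw, p}); here it is applied
to the non-decaying edge potential. Inequality \eqref{samp} is an elementary
variant of H.~J.~Landau's estimate for time and frequency limiting \cite{l}, and
bounding singular values by polynomial approximation of a kernel is classical. No
result of \cite{bmr} is used in the proofs.

Section \ref{s2} contains the resolvent inequality, and Section \ref{s3} the
reduction which follows from it. In Section \ref{s4} we show that potentials
supported in $\{x < x^+\}$ contribute $O(1)$. The bounds \eqref{main} are stated
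precisely in Theorem \ref{t51} and proved in Section \ref{s5}. There we also show
that the constant ${\mathcal C}_+$ of \cite{bmr} needs a correction if the support
of $V$ touches the line $x = x^+$, from the left only, along a set of positive
length.

\section{Basic estimates for $H_0$}
\label{s2}

The dilation $(x,y) \mapsto \sqrt{b}\,(x,y)$ turns $b^{-1}H_+$ into an operator of
the same form with $b=1$. It multiplies lengths by $\sqrt{b}$ and replaces
$\lambda$ by $\lambda/b$. Accordingly, {\em we take $b=1$ in all proofs and
auxiliary statements}. We fix $j \in \N$, and denote by $c$, $C$ positive
constants independent of $\lambda$ and of the variables $x$, $y$, $k$. Set
$$
A := H_L - (2j-1), \qquad U := W_+ - W \geq 0.
$$
Then $\sigma(A) \subset 2{\mathbb Z}$ and
$\cE_j^+ + \lambda - H_0 = \lambda + U - A$. Let $P$ be the orthogonal projection
onto ${\rm Ker}\,A$, and $Q := I - P$.

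The Fourier transform in $y$ decomposes $H_L$ into the oscillators
$-d^2/dx^2 + (x-k)^2$, $k \in \re$. Their $j$-th normalized eigenfunctions are
$\varphi(x-k)$, where
$$
\varphi(x) = p(x) e^{-x^2/2}
$$
and $p$ is a real polynomial of degree $j-1$. Therefore
$$
(Jf)(x,y) := (2\pi)^{-1/2} \int_\re e^{iky} \varphi(x-k) f(k)\,dk
$$
is an isometry of $L^2(\re)$ onto ${\rm Ran}\,P$, and $J^*UJ$ is the
multiplication by
$$
\Phi(k) := \int_\re U(x) \varphi(x-k)^2\,dx .
$$
Our basic object is the operator
$$
S_\lambda := J(\lambda + \Phi)^{-1/2} : L^2(\re) \to L^2(\rd), \qquad \lambda>0.
$$
The product $S_\lambda S_\lambda^*$ vanishes on ${\rm Ran}\,Q$, and on
${\rm Ran}\,P$ it is the inverse of $P(\lambda+U)P$.

\begin{pr} \label{p21}
There exist $\theta \in (0,2)$ and $M>1$ such that for all small $\lambda>0$
\begin{equation} \label{res}
M^{-1} S_\lambda S_\lambda^* + (\theta - A)^{-1}Q
\;\leq\; (\cE_j^+ + \lambda - H_0)^{-1} \;\leq\;
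2 S_\lambda S_\lambda^* - (\theta + A)^{-1}Q .
\end{equation}
\end{pr}

\begin{proof}
By \eqref{gap} there is $\varepsilon>0$ with
$\theta := (1+\varepsilon)(W_+ - W_- + \varepsilon) < 2$. Let
$M := 1 + \varepsilon^{-1}$ and $0<\lambda<\varepsilon$. The inequalities
$$
\tfrac12 \|f\|^2 - \|g\|^2 \leq \|f+g\|^2 \leq M\|f\|^2 + (1+\varepsilon)\|g\|^2,
$$
with $f = (\lambda+U)^{1/2}Pu$ and $g = (\lambda+U)^{1/2}Qu$, give
$$
D_- := \tfrac12 P(\lambda+U)P - \theta Q \;\leq\; \lambda + U \;\leq\;
M P(\lambda+U)P + \theta Q =: D_+ .
$$
The three members of \eqref{res} are the operators $(D-A)^{-1}$ with $D = D_+$,
$D = \lambda+U$ and $D = D_-$, in this order. So it suffices to show that
$(D-A)^{-1}$ exists and is non-increasing in $D$ for $D_- \leq D \leq D_+$.

Write $u \in {\rm Dom}\,A$ as $u_1 + u_2$ with
$u_1 := {\mathbb P}_{(-\infty,0]}(A)u$. Using $D \geq D_-$ for $u_1$ and
$D \leq D_+$ for $u_2$, we get
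\begin{align*}
{\rm Re}\,\langle (D-A)u, u_1 - u_2\rangle
&= \langle (D-A)u_1,u_1\rangle - \langle (D-A)u_2,u_2\rangle \\
&\geq \tfrac{\lambda}{2}\|Pu_1\|^2 + (2-\theta)\|Qu_1\|^2 + (2-\theta)\|u_2\|^2 .
\end{align*}
As $\|u_1-u_2\| = \|u\|$, this yields
$\|(D-A)u\| \geq \min\{\lambda/2, 2-\theta\}\|u\|$, so the self-adjoint operator
$D-A$ has a bounded inverse. Finally, if $D_- \leq D_0 \leq D_1 \leq D_+$ and
$D_s := D_0 + s(D_1-D_0)$, $0 \leq s \leq 1$, then
\[
\frac{d}{ds}(D_s-A)^{-1} = -(D_s-A)^{-1}(D_1-D_0)(D_s-A)^{-1} \leq 0. \qedhere
\]
\end{proof}

Only rough bounds on $\Phi$ will be needed.

\begin{pr} \label{p22}
For every real $a<x^+$ there is $c>0$ such that
\begin{equation} \label{philow}
\Phi(k) \geq c \quad (k \leq 0), \qquad
\Phi(k) \geq c\,e^{-k^2+2ak} \quad (k \geq 0).
\end{equation}
If $x^+=0$, then
\begin{equation} \label{phiup}
\Phi(k) \leq C(1+k)^{2j}e^{-k^2} \quad (k \geq 0).
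\end{equation}
\end{pr}

\begin{proof}
The function $\Phi(k) = \int U(x+k)\varphi(x)^2dx$ is positive and non-increasing,
so \eqref{philow} has to be checked only for large $k>0$. Pick $a' \in (a,x^+)$.
For $x \in (a,a')$ and large $k$ we have $U(x) \geq U(a') > 0$ and
$\varphi(x-k)^2 \geq c\,e^{-(k-a)^2}$. Integration over $(a,a')$ gives
\eqref{philow}. If $x^+=0$, then $U$ vanishes on $(0,\infty)$, while
$\varphi(x-k)^2 \leq C(1+k)^{2j}e^{-k^2}(1+|x|)^{2j}e^{-x^2}$ for
$x \leq 0 \leq k$. This gives \eqref{phiup}.
\end{proof}

\section{Reduction to an effective operator}
\label{s3}

For $s>0$ and compact $T=T^*$, let $n_+(s;T)$ be the number of eigenvalues of $T$
greater than $s$. For any compact $T$, let
$n_*(s;T) := n_+(s^2;TT^*) = n_*(s;T^*)$. We denote the Hilbert--Schmidt norm by
$\|\cdot\|_2$. We will use two standard consequences of the mini-max principle
(see \cite{bs}):
\begin{equation} \label{weyl}
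n_+(s_1+s_2;T_1+T_2) \leq n_+(s_1;T_1) + n_+(s_2;T_2),
\end{equation}
\begin{equation} \label{rank}
n_*(s;T) \leq {\rm rank}\,F + s^{-2}\|T-F\|_2^2 .
\end{equation}
The operator $V^{1/2}S_\lambda = (2j-1)V^{1/2}H_L^{-1}S_\lambda$ is compact.

\begin{theorem} \label{t31}
There exists $r>0$ such that, as $\lambda \downarrow 0$,
$$
n_*(r;V^{1/2}S_\lambda) + O(1) \leq \cN \leq n_*(1/2;V^{1/2}S_\lambda) + O(1).
$$
\end{theorem}

\begin{proof}
Put $G(E) := V^{1/2}(E-H_0)^{-1}V^{1/2}$. The Birman--Schwinger principle (see
e.g. \cite{p}) states that if $[E_1,E_2]$ does not meet $\sigma(H_0)$, then
$$
{\rm rank}\,{\mathbb P}_{(E_1,E_2]}(H_+) = n_+(1;G(E_1)) - n_+(1;G(E_2)).
$$
In particular, $n_+(1;G(E_2))$ is non-increasing in $E_2$, and has a finite limit
as $E_2 \uparrow \cE_{j+1}^-$. Hence $\cN = n_+(1;G(\cE_j^+ + \lambda)) + O(1)$.
Now multiply \eqref{res} by $V^{1/2}$ on both sides. The operators
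$V^{1/2}(\theta \pm A)^{-1}QV^{1/2}$ are compact and independent of $\lambda$, so
\eqref{weyl} gives the claim with $r = \sqrt{2M}$.
\end{proof}

{\em Remark.} The number $n_*(r;V^{1/2}S_\lambda)$ counts the eigenvalues above
$\lambda$ of $P(r^{-2}V-U)P$. Our effective Hamiltonian is thus a Toeplitz
operator whose symbol changes sign; for compactly supported symbols such operators
were studied in \cite{pr}. The reduction in \cite[Theorem 3.2]{bmr} is finer,
since it has $1 \pm \varepsilon$ in place of $r$ and $1/2$. We neither need nor
reprove it.

\section{Boundedness of $\cN$ for $V$ supported to the left of $x^+$}
\label{s4}

The next theorem contains the finiteness criterion \cite[Theorem 4.1]{bmr}. It is
also a step in the proof of the upper bound in \eqref{main}.

\begin{theorem} \label{t41}
Assume that $V \in L^1(\rd)$ vanishes outside a strip $X^- \leq x \leq X^+$, where
$-\infty < X^- < X^+ < x^+$. Then $\|V^{1/2}S_\lambda\|_2$ and $\cN$ remain
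bounded as $\lambda \downarrow 0$.
\end{theorem}

\begin{proof}
We have
$$
\|V^{1/2}S_\lambda\|_2^2 \leq \frac{1}{2\pi}\int_{\rd} V(x,y)
\int_\re \frac{\varphi(x-k)^2}{\Phi(k)}\,dk\,dx\,dy .
$$
Apply \eqref{philow} with $a \in (X^+,x^+)$. For $x \in [X^-,X^+]$ the inner
integrand is at most $C(1+k)^{2j}e^{-2(a-X^+)k}$ if $k \geq 0$, and at most
$C(1+|k|)^{2j}e^{2X^-k-k^2}$ if $k \leq 0$. So the right-hand side is finite. The
bound on $\cN$ follows from Theorem \ref{t31} and \eqref{rank} with $F=0$.
\end{proof}

\section{Two-sided bounds of $\cN$ as $\lambda \downarrow 0$}
\label{s5}

From now on $x^+$ is finite, and after a magnetic translation $x^+=0$. We write
$z = x+iy$, and $B_R(\zeta)$ for the open disk of radius $R$ centered at $\zeta$.
We suppose that
\begin{equation} \label{V}
c_0^-\chi_{\Omega_-} \leq V \leq c_0^+\chi_{\Omega_+},
\end{equation}
where $c_0^\pm>0$, and $\chi_{\Omega_\pm}$ are the characteristic functions of
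bounded open sets $\Omega_\pm$. No regularity of their boundaries is required. Put
$\tilde\Omega_\pm := \Omega_\pm \cap \{x>0\}$.

Let us recall the geometric quantities of \cite{bmr}. For $s \geq 0$ let
$\varkappa(s)$ be the measure of $\{t>0 \,|\, t\ln t<s\}$. Equivalently,
$\varkappa(s)$ is the root $\varkappa \geq 1$ of $\varkappa\ln\varkappa = s$; thus
$\varkappa$ is continuous and $\varkappa(0)=1$. For a bounded set $\Omega$, let
${\bf c}_-(\Omega)$ be the supremum of the lengths of the open vertical segments
contained in $\Omega$,\footnote{This is the formula displayed and used in
\cite[Section 6]{bmr}. It is paraphrased there in terms of segments in
$\overline{\Omega}$, which for some domains is a different quantity.} and let
$$
{\bf c}_+(\Omega) := \inf_{B_R(\zeta) \supset \Omega} \rho(B_R(\zeta)), \qquad
\rho(B_R(\zeta)) := R\,\varkappa\left(\frac{\xi_+}{eR}\right),
$$
where $\xi := {\rm Re}\,\zeta$ and $\xi_+ := \max\{\xi,0\}$. We also need the sets
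$$
K := \overline{\Omega_+} \cap \{x \geq 0\}, \qquad
Z := K \setminus \overline{\tilde\Omega_+}.
$$
The set $Z$ consists of those points of the line $x=0$ which $\Omega_+$ touches
from the left only. We denote by $|Z|$ its one-dimensional Lebesgue measure.

\begin{theorem} \label{t51}
Let $b>0$, and let $W$ be non-decreasing and satisfy \eqref{gap} and $x^+=0$. Let
$V$ satisfy \eqref{V} with $\tilde\Omega_- \neq \emptyset$. Then \eqref{main}
holds for every $j \in \N$ with
$$
{\mathcal C}_- = \frac{\sqrt{b}}{2\pi}\,{\bf c}_-(\tilde\Omega_-), \qquad
{\mathcal C}_+ = e\sqrt{b}\,
\min\left\{{\bf c}_+(\tilde\Omega_+) + \tfrac12|Z|,\; {\bf c}_+(K)\right\}.
$$
In particular, ${\mathcal C}_+ = e\sqrt{b}\,{\bf c}_+(\tilde\Omega_+)$ if $|Z|=0$,
and in all cases
$$
\lim_{\lambda \downarrow 0}\frac{\ln\cN}{\ln|\ln\lambda|} = \frac12 .
$$
\end{theorem}

{\em Remark.} In \cite[Theorem 6.1]{bmr} the upper constant is stated as
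$e\sqrt{b}\,{\bf c}_+(\tilde\Omega_+)$ with no condition on $Z$. The proof there
uses disks containing $\Omega_+ \cap \{x>-2\delta\}$ and lets
$\delta \downarrow 0$, so what it yields is $e\sqrt{b}\,{\bf c}_+(K)$. Theorem
\ref{t51} gives the latter constant always, and the former whenever $|Z|=0$. For
$|Z|>0$ the former can be too small, as Subsection \ref{ss53} shows.

\medskip

Since ${\bf c}_\pm$ and $|Z|$ scale like lengths, we may again take $b=1$. We put
$$
m := |\ln\lambda|^{1/2}, \qquad \mbox{so that} \quad \lambda = e^{-m^2}.
$$

\subsection{The lower bound}
\label{ss51}

\begin{pr} \label{p52}
Let $\Omega_-$ contain a rectangle $(\alpha,\beta) \times (y_0,y_0+\ell)$, and set
$\mu(k) := \int_\alpha^\beta\varphi(x-k)\,dx$. If
\begin{equation} \label{gain}
\omega(k) := \frac{\mu(k)^2}{\Phi(k) + e^{-(k+1)^2}} \to \infty, \qquad k \to \infty,
\end{equation}
then $\cN \geq \ell m/(2\pi) + O(1)$ as $\lambda \downarrow 0$.
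\end{pr}

\begin{proof}
Translating in $y$, we may assume $y_0 = -\ell/2$. Put $h := 2\pi/\ell$ and
$\Delta := [k_0,m-1]$, where $k_0>0$ will be chosen independently of $\lambda$.
Let ${\mathcal L} \subset L^2(\re)$ be spanned by the functions
$e^{inhy}\chi_{(-\ell/2,\ell/2)}(y)$ with $n \in {\mathbb Z}$ and
$[nh,(n+1)h] \subset \Delta$. Then $\dim{\mathcal L} = \ell m/(2\pi) + O(1)$.

Let $v \in {\mathcal L}$, and let $\hat v$ be its unitary Fourier transform.
Parseval's identity for Fourier series gives $\|v\|^2 = h\sum_n|\hat v(nh)|^2$,
the sum being taken over the same $n$. By the fundamental theorem of calculus,
$$
h|\hat v(nh)|^2 \leq \int_{nh}^{(n+1)h}|\hat v|\,\big(|\hat v| + 2h|\hat v'|\big)\,dk .
$$
Sum over $n$, apply the Cauchy--Schwarz inequality, and use
$\|\hat v'\| = \|yv\| \leq \ell\|v\|/2$. The result is
\begin{equation} \label{samp}
\|v\| \leq (1+2\pi)\|\hat v\|_{L^2(\Delta)}, \qquad v \in {\mathcal L}.
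\end{equation}

Now let $g(x,y) := V(x,y)^{-1/2}v(y)$ on the rectangle, and $g := 0$ elsewhere.
The map $v \mapsto g$ is linear and injective, and
$$
\|g\|^2 \leq \frac{\beta-\alpha}{c_0^-}\,\|v\|^2, \qquad
S_\lambda^*V^{1/2}g = (\lambda+\Phi)^{-1/2}\mu\,\hat v .
$$
For $k \in \Delta$ we have $\lambda \leq e^{-(k+1)^2}$. Hence \eqref{samp} implies
$$
\|S_\lambda^*V^{1/2}g\|^2 \geq \int_\Delta\omega\,|\hat v|^2\,dk \geq
\frac{c_0^-\inf_{k \geq k_0}\omega(k)}{(1+2\pi)^2(\beta-\alpha)}\,\|g\|^2 .
$$
By \eqref{gain} we can fix $k_0$ so that the last fraction exceeds $r^2$, with $r$
from Theorem \ref{t31}. The mini-max principle then gives
$n_*(r;V^{1/2}S_\lambda) \geq \dim{\mathcal L}$, and Theorem \ref{t31} completes
the proof.
\end{proof}

Let $0<\ell<{\bf c}_-(\tilde\Omega_-)$. The open set $\tilde\Omega_-$ contains a
closed vertical segment of length $\ell$, and hence a rectangle as above with
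$\alpha>0$. For large $k$ the function $\varphi(\cdot-k)$ has constant sign on
$(\alpha,\beta)$, and modulus at least $c\,e^{-(k-\alpha)^2/2}$ there. Thus
$\mu(k)^2 \geq c\,e^{-k^2+2\alpha k}$, and \eqref{gain} follows from
\eqref{phiup}. Applying Proposition \ref{p52} and letting
$\ell \uparrow {\bf c}_-(\tilde\Omega_-)$, we obtain the lower bound of Theorem
\ref{t51}.

\subsection{The upper bound}
\label{ss52}

\begin{pr} \label{p53}
Let $B = B_R(\zeta)$ and $\nu > e\rho(B)$. There exist operators $F_\lambda$ such
that
$$
{\rm rank}\,F_\lambda \leq \nu m + j, \qquad
\lim_{\lambda \downarrow 0}\|\chi_BS_\lambda - F_\lambda\|_2 = 0 .
$$
\end{pr}

\begin{proof}
Put $t := e\varkappa(\xi_+/(eR)) \geq e$. Then $tR = e\rho(B) < \nu$, and the
equation for $\varkappa$ reads $\xi_+ + tR = tR\ln t$. So we can fix $\delta>0$
such that
$$
\gamma := \xi_+ + tR + 2\delta < \nu\ln t .
$$
For $z \in B$ and $k \in \re$, the integral kernel of $\chi_BS_\lambda$ is
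$$
(2\pi)^{-1/2}e^{-x^2/2}\,p(x-k)\,e^{k(z-\zeta)}\,e^{k\zeta}\,w_\lambda(k)^{1/2},
\qquad w_\lambda(k) := \frac{e^{-k^2}}{\lambda+\Phi(k)} .
$$
Let $N := \lceil\nu m\rceil$, and define $F_\lambda$ by replacing $e^{k(z-\zeta)}$
in this kernel with the first $N$ terms of its Taylor series. As a function of
$k$, the new kernel is $e^{k\zeta}w_\lambda(k)^{1/2}$ times a polynomial of degree
at most $N+j-2$. Hence ${\rm rank}\,F_\lambda \leq N+j-1 \leq \nu m+j$.

For $z \in B$ we have $|p(x-k)| \leq Ce^{\delta|k|}$, and the omitted part of the
series is bounded by
$$
\sum_{n \geq N}\frac{(R|k|)^n}{n!} \leq t^{-N}e^{tR|k|}.
$$
Therefore
$$
\|\chi_BS_\lambda - F_\lambda\|_2^2 \leq
Ct^{-2N}\int_\re e^{2\xi k + 2(tR+\delta)|k|}\,w_\lambda(k)\,dk .
$$
By \eqref{philow} with $a=-\delta$, we have $w_\lambda(k) \leq Ce^{-k^2}$ for
$k \leq 0$, and $w_\lambda(k) \leq Ce^{2\delta k}$ for $0 \leq k \leq m$. For
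$k \geq m$ we use $w_\lambda(k) \leq e^{m^2-k^2} \leq e^{-2m(k-m)}$. So, for
$m \geq \gamma+1$, the last integral is at most
$$
C + C\int_0^me^{2\gamma k}\,dk + \int_m^\infty e^{2\gamma k-2m(k-m)}\,dk
\leq Ce^{2\gamma m}.
$$
Thus $\|\chi_BS_\lambda - F_\lambda\|_2^2 \leq Ce^{2m(\gamma-\nu\ln t)} \to 0$.
\end{proof}

Let the open disks $B_1,\dots,B_n$ cover $K$. Split $\Omega_+$ into disjoint
measurable sets $O_0,\dots,O_n$, where $O_0 := \Omega_+ \setminus \bigcup_iB_i$
and $O_i \subset B_i$ for $i \geq 1$. Then
$$
V^{1/2}S_\lambda = V^{1/2}\chi_{O_0}S_\lambda
+ \sum_{i=1}^nV^{1/2}\chi_{O_i}\,\chi_{B_i}S_\lambda .
$$
The closure of $O_0$ is a compact subset of $\{x<0\}$, so the first term has
bounded Hilbert--Schmidt norm by Theorem \ref{t41}. Proposition \ref{p53} applies
to each of the other terms. By \eqref{rank} and Theorem \ref{t31} we conclude that
\begin{equation} \label{cover}
\limsup_{\lambda \downarrow 0}\,m^{-1}\cN \leq e\sum_{i=1}^n\rho(B_i).
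\end{equation}

With $n=1$ this gives the bound $e\,{\bf c}_+(K)$. To get the other one, let
$\tilde\Omega_+ \subset B_R(\zeta)$ and $\varepsilon>0$, and take
$B_1 := B_{R+\varepsilon}(\zeta)$. Then $K \setminus B_1$ is a compact, possibly
empty, subset of $Z$. Cover it by finitely many open intervals of the line $x=0$
of total length less than $|Z|+\varepsilon$, and let $B_2,\dots,B_n$ be the disks
having these intervals as diameters. Since $\varkappa(0)=1$, we have
$\sum_{i \geq 2}\rho(B_i) \leq (|Z|+\varepsilon)/2$. Letting
$\varepsilon \downarrow 0$ in \eqref{cover} and minimizing over $B_R(\zeta)$, we
get the bound $e({\bf c}_+(\tilde\Omega_+) + |Z|/2)$.

The last assertion of Theorem \ref{t51} follows from
$0<{\mathcal C}_- \leq {\mathcal C}_+<\infty$. The theorem is proved. \qed

\subsection{The set $Z$ cannot be ignored}
\label{ss53}

The following example plays no role in the proof above. Let $b=j=1$, and
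$$
W(x) := -\min\{x^2,1\} \quad (x<0), \qquad W(x) := 0 \quad (x \geq 0).
$$
Let $V := \chi_\Omega$, where
$$
\Omega = \Omega_\pm := \big((-1,0) \times (-10,10)\big) \cup B_1(0).
$$
This is a bounded Lipschitz domain, and all the hypotheses of
\cite[Theorem 6.1]{bmr} hold. Since $\tilde\Omega_+ \subset B_1(0)$, we have
${\bf c}_+(\tilde\Omega_+) \leq 1$. On the other hand, for
$(\alpha,\beta)=(-1,0)$ and $k \geq 1$,
$$
|\mu(k)| = \pi^{-1/4}e^{-k^2/2}\int_0^1e^{-ks-s^2/2}\,ds \geq \frac{c}{k}\,e^{-k^2/2},
$$
$$
\Phi(k) \leq e^{-k^2}\int_0^\infty s^2e^{-2ks}\,ds = \frac{e^{-k^2}}{4k^3}.
$$
Hence \eqref{gain} holds, and Proposition \ref{p52} with $\ell=20$ gives
$$
\liminf_{\lambda \downarrow 0}\frac{{\mathcal N}_1^+(\lambda)}{|\ln\lambda|^{1/2}}
\geq \frac{10}{\pi} > e \geq e\,{\bf c}_+(\tilde\Omega_+).
$$
So the upper bound with the constant $e\sqrt{b}\,{\bf c}_+(\tilde\Omega_+)$ is
false if no condition is imposed on $Z$.

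\end{document}
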